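\documentclass[11pt]{amsart}
\usepackage[a4paper,hmarginratio={1:1},vmarginratio={1:1}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\cw}{cw}
\DeclareMathOperator{\lk}{lk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\title{The extra stabilisation between surfaces in $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Singh proved that the stabilisation and singularity distances between surfaces in a $4$-manifold satisfy $d_{\st}\leq d_{\sing}+1$, and conjectured that equality can occur. We prove this conjecture. For every $n\geq1$ we also find surfaces which are related by $n$ finger moves and $n$ Whitney moves but have no common $n$-fold stabilisation. On the other hand, we show that $n$ stabilisations suffice if the complement of one of the surfaces has fundamental group generated by a meridian. In particular the stabilisation number of a $2$-knot is at most its Casson--Whitney number, which answers a question of Joseph, Klug, Ruppik and Schwartz.
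\end{abstract}
\maketitle

\section{Introduction}
Throughout, $X$ is a smooth, compact, connected, oriented $4$-manifold, and surfaces in $X$ are smooth, compact, connected, oriented and proper. A \emph{stabilisation} of a surface is the result of an oriented surgery along an embedded solid tube $D^1\times D^2$ which meets the surface in its two ends. The inverse operation is \emph{destabilisation}. A \emph{$k$-fold stabilisation} uses $k$ disjoint solid tubes; up to isotopy this is the same as stabilising $k$ times in succession. Two surfaces have a \emph{common $k$-fold stabilisation} if they have ambiently isotopic $k$-fold stabilisations.

\begin{definition}[\cite{Singh}]
Let $\Sigma,\Sigma'\subset X$ be embedded surfaces of genus $g$. The \emph{stabilisation distance} $d_{\st}(\Sigma,\Sigma')$ is the least $k$ such that they are related by stabilisations, destabilisations and ambient isotopies through connected surfaces of genus at most $g+k$. The \emph{singularity distance} $d_{\sing}(\Sigma,\Sigma')$ is the least $k$ such that they are related by a generic regular homotopy with at most $2k$ double points at any one time.
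\end{definition}

Singh \cite[Theorem 1.4]{Singh} proved that
\begin{equation}\label{singh}
d_{\st}(\Sigma,\Sigma')\leq d_{\sing}(\Sigma,\Sigma')+1.
\end{equation}
His proof, which builds on work of Gabai \cite{Gabai}, replaces each pair of double points by a tube, and spends one further stabilisation on moving the tubes. He conjectured that equality holds for some pair of surfaces \cite[Conjecture 1.6]{Singh}. Our main theorem confirms this, so the constant in \eqref{singh} is optimal.

\begin{theorem}\label{main}
For every $g\geq2$ there is a compact spin $4$-manifold containing closed surfaces $\Sigma,\Sigma'$ of genus $g$ with
$$d_{\sing}(\Sigma,\Sigma')=1\qquad\text{and}\qquad d_{\st}(\Sigma,\Sigma')=2.$$
\end{theorem}

One may also count the total number of moves. The \emph{length} of a generic regular homotopy between embeddings is its number of finger moves, which equals its number of Whitney moves. With this count an extra stabilisation can be necessary at every length.

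\begin{theorem}\label{length}
For every $n\geq1$ and $g\geq2n$ there is a compact spin $4$-manifold containing closed surfaces of genus $g$ which are related by a regular homotopy of length $n$, but have no common $n$-fold stabilisation.
\end{theorem}

These examples depend on the fundamental group. Our last theorem removes the extra stabilisation when the group of one of the two surfaces is as small as possible. Write $T\subset S^4$ for the unknotted torus.

\begin{theorem}\label{cyclic}
Suppose that $\pi_1(X\setminus\Sigma)$ is generated by a meridian, and that $\Sigma'$ is related to $\Sigma$ by a regular homotopy of length $n$. Then $\Sigma\#nT$ is ambiently isotopic to an $n$-fold stabilisation of $\Sigma'$. In particular $d_{\st}(\Sigma,\Sigma')\leq n$.
\end{theorem}

For a $2$-knot $K\subset S^4$, the \emph{stabilisation number} $u_{\st}(K)$ is the least number of stabilisations which make $K$ unknotted. The \emph{Casson--Whitney number} $u_{\cw}(K)$ is the least length of a regular homotopy from $K$ to the unknot. Taking $\Sigma$ to be the unknot gives the following.

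\begin{corollary}\label{knots}
Every $2$-knot satisfies $u_{\st}(K)\leq u_{\cw}(K)$.
\end{corollary}

Joseph, Klug, Ruppik and Schwartz used Singh's methods to prove $u_{\st}\leq u_{\cw}+1$, and asked whether Corollary~\ref{knots} holds \cite[Theorem 1.1 and Section 7]{JKRS}. They also treated the case $u_{\cw}=1$. Dukes \cite{Dukes} recently repaired their proof of that case, and his argument is the starting point for Theorem~\ref{cyclic}. The version of Corollary~\ref{knots} in which the stabilised surface need only be topologically unknotted follows from topological unknotting theorems; see Jab{\l}onowski \cite[Proposition 1.3]{Jab}.

Baykur and Sunukjian \cite{BS} showed that homologous surfaces become isotopic after enough stabilisations. Lower bounds on the number needed were given by Miller and Powell \cite{MP}, Guth \cite{Guth} and Auckly \cite{Auckly}. Juh\'asz and Zemke \cite{JZ} introduced versions of both distances for surfaces in $B^4$ and showed that they can be arbitrarily large, using an invariant which bounds both from below. We use instead the classical quadratic form of a characteristic surface \cite{FK,KT}. The new point is that, in our examples, the homology of an infinite cyclic cover prevents a single stabilisation from changing this form.

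We do not decide whether equality can hold in \eqref{singh} when $d_{\sing}\geq2$. Theorem~\ref{length} does not imply this, because $d_{\st}$ allows a handle to be removed and then added elsewhere. Our examples have non-empty boundary and infinite fundamental group, and we do not settle the case $X=B^4$ raised in \cite{JZ}.

\subsection{The topologically flat case}
Singh also proved \eqref{singh} for locally flat surfaces. Theorems~\ref{main} and~\ref{length} hold, with the same examples, if locally flat tubes and topological isotopies are allowed; see Remark~\ref{top}. Thus the constant in the topological inequality is optimal too.

\subsection{Plan of the paper}
\begin{itemize}
\item \textbf{Section \ref{sec:examples}:} We build the examples and compute their quadratic forms.
\item \textbf{Sections \ref{sec:marking} and \ref{sec:rigidity}:} We prove the \emph{marking lemma}, which lets us compare the forms of different surfaces, and the \emph{rigidity lemmas}, which compare them across a common stabilisation.
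\item \textbf{Section \ref{sec:proof}:} We deduce Theorems~\ref{main} and~\ref{length}.
\item \textbf{Section \ref{sec:cyclic}:} We reduce Theorem~\ref{cyclic} to a statement about arcs on a surface.
\item \textbf{Section \ref{sec:arcs}:} We prove that statement using surface braid groups.
\end{itemize}

\section{Regular homotopy and quadratic forms}\label{sec:examples}

\subsection{Regular homotopy}
Let $f\colon S\to X$ be a generic immersion with image $F$. The preimages of the double points are the \emph{marked points} of $S$, and each has the sign of its double point. A \emph{pairing arc} is an embedded arc from a positive to a negative marked point, with no marked point in its interior. A \emph{Whitney pair} consists of two disjoint pairing arcs whose four ends are the preimages of two double points.

Whitney discs are framed and embedded, with interior disjoint from $F$; see \cite{FQ}. The boundary of a Whitney disc $W$ is the image of a Whitney pair, and we write $F_W$ for the result of the Whitney move. An isotopy of $S$ fixing the marked points extends to an ambient isotopy preserving $F$, so we consider arcs and pairs up to such isotopies.

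\subsection{The examples}
Fix $n\geq1$ and a closed surface $S$ of genus $g\geq2n$. Let $e_1,f_1,\ldots,e_g,f_g$ be a symplectic basis of $H=H_1(S;\Z)$. For $1\leq i\leq n$ let $H_i$ be the span of $e_{2i-1},f_{2i-1},e_{2i},f_{2i}$, and let $H_0$ be the span of the remaining basis vectors. Put
$$a_i=e_{2i-1},\qquad b_i=e_{2i}+2f_{2i-1}.$$
Then $a_i,b_i$ are part of a basis of $H_i$, and $a_i\cdot b_i=2$.

Choose $4n$ points $x_i^\pm,y_i^\pm\in S$, and pairwise disjoint arcs $\alpha_i$ from $x_i^+$ to $x_i^-$ and $\beta_i$ from $y_i^+$ to $y_i^-$. Choose a second system of pairwise disjoint arcs $\alpha_i',\beta_i'$ with the same ends, such that
$$[\alpha_i'-\alpha_i]=a_i,\qquad[\beta_i'-\beta_i]=b_i\qquad\text{in }H.$$
Such a system is obtained from the first by dragging each $x_i^-$ and $y_i^-$ around a suitable loop.

Plumb $S\times D^2$ to itself $2n$ times, so that $x_i^\pm$ and $y_i^\pm$ become a double point of sign $\pm$ of the zero section $f\colon S\to F$. The Whitney circles $f(\alpha_i\cup\beta_i)$ are joined to the boundary of the plumbing by disjoint collars, which meet $F$ only in these circles. The same holds for the circles $f(\alpha_i'\cup\beta_i')$. By general position the $2n$ resulting knots in the boundary are disjoint. Attach a $2$-handle along each, with the Whitney framing. Until the end of Section~\ref{sec:proof}, $X$ denotes the resulting manifold.

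The collars and the cores of the handles form two families of Whitney discs $W_i$ and $W_i'$ for $F$, and the discs within each family are disjoint. Let $\Sigma$ and $\Sigma'$ be the embedded surfaces obtained by the Whitney moves along the first and second family respectively. Both are parametrised by $S$, and they are related by a regular homotopy of length $n$. Their normal bundles are trivial.

\subsection{Cyclic covers}
The plumbing is homotopy equivalent to $S$ with a $1$-cell from $x_i^\pm$ to $y_i^\pm$ for each double point. The disc $W_i$ cancels one of the two $1$-cells with index $i$. Hence $X$ is homotopy equivalent to a $2$-complex
$$Y=(S\vee s_1\vee\cdots\vee s_n)\cup R_1\cup\cdots\cup R_n,$$
and $f$ corresponds to the inclusion of $S$. Here $s_i$ is a circle, and the $2$-cell $R_i$, which comes from $W_i'$, is attached along $A_is_iB_i^{-1}s_i^{-1}$ for loops $A_i,B_i$ in $S$ representing $a_i,b_i$. We give $S$ its usual cell structure, with one vertex and one face.

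A vector $\chi\in\Z^n$ defines a homomorphism $\chi\colon\pi_1(X)\to\Z$ which kills $\pi_1(S)$ and sends $s_i$ to $\chi_i$. Let $X_\chi$ be the associated $\Z$-cover, fix a lift $\widetilde S$ of $S$, and put $\Lambda=\Z[t^{\pm1}]$. The cellular $1$-chains of the corresponding cover of $Y$ form the module $(H\otimes\Lambda)\oplus\bigoplus_i\Lambda s_i$, and
$$\partial\widetilde S=0,\qquad\partial R_i=v_i:=a_i-t^{\chi_i}b_i.$$

\begin{lemma}\label{homology}\leavevmode
\begin{enumerate}[(i)]
\item $H_2(X_\chi)$ is the free $\Lambda$-module on $[\widetilde S]$.
\item The kernel of $H\otimes\Lambda\to H_1(X_\chi)$ is $L=\bigoplus_i\Lambda v_i$.
\item If $z\in H_0$, or if $z\in H_i$ and $\chi_i\neq0$, then some $\theta\in H^1(X_\chi;\Z)$ restricts on $\widetilde S$ to the functional $c\mapsto z\cdot c$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $v_i$ are part of a basis of $H\otimes\Lambda$, which gives (i) and (ii). In (iii), if $z\in H_0$ we extend the functional by zero. If $z\in H_i$ and $k=\chi_i\neq0$, choose functionals on $t^kH_i$ and $t^{-k}H_i$ with
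$$\theta(t^ka_i)=0,\quad\theta(t^kb_i)=z\cdot a_i,\quad\theta(t^{-k}a_i)=z\cdot b_i,\quad\theta(t^{-k}b_i)=0,$$
use the given functional on $H$, and extend by zero. This cochain vanishes on every $t^jv_l$, so it is a cocycle.
\end{proof}

\subsection{Quadratic forms}
In this subsection coefficients are $\Z/2$. The cell structure shows that $H_3(X)=0$ and that $H_2(X)$ is generated by $[\Sigma]$. Since $\Sigma\cdot\Sigma=0$, the manifold $X$ is spin and $[\Sigma]$ vanishes in $H_2(X,\partial X)$. Fix a spin structure on $X$, and a $2$-cycle $C\subset\partial X$ which is homologous to $\Sigma$ in $X$.

Let $P$ be a closed immersed surface homologous to $\Sigma$. For a $1$-cycle $c$ in the interior of $X\setminus P$, let $\lk(c,P)$ be the intersection number of $c$ with a $3$-chain bounded by $P+C$. This does not depend on the chain because $H_3(X)=0$. It defines a homomorphism on $H_1(X\setminus P)$ which takes the value $1$ on meridians.

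Now suppose that $P$ is embedded and integrally homologous to $\Sigma$. Then $P$ has a normal framing $\varphi$. Together with the spin structure of $X$, this gives a spin structure on $P$, or equivalently a quadratic refinement $q_\varphi\colon H_1(P)\to\Z/2$ of the intersection form \cite{Johnson}. Let $c_\varphi$ be the push-off of $c$ along the first vector of $\varphi$, and define
$$q_P(c)=q_\varphi(c)+\lk(c_\varphi,P).$$
Changing $\varphi$ by a map $P\to SO(2)$ changes each summand by the degree of that map on $c$. Hence the quadratic form $q_P$ does not depend on $\varphi$. We evaluate it on integral classes by reducing them modulo $2$.

\begin{lemma}\label{form}\leavevmode
\begin{enumerate}[(i)]
\item Ambient isotopies preserve the forms $q_P$.
\item Let $P$ be a $k$-fold stabilisation of $Q$, and let $Q^\circ\subset P$ be $Q$ with the ends of the solid tubes removed. Then $q_P$ and $q_Q$ pull back to the same form on $H_1(Q^\circ)$.
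\item For $z\in H$ we have $q_{\Sigma'}(z)=q_\Sigma(z)+z\cdot\sum_i(a_i+b_i)$. In particular $q_\Sigma$ and $q_{\Sigma'}$ differ on $f_{2i-1}\in H_i$, for every $1\leq i\leq n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) An ambient isotopy preserves the spin structure, and changes $C$ by a boundary in $\partial X$, which does not affect $\lk$.

(ii) Normal framings of $P$ and $Q$ differ over $Q^\circ$ by a map to $SO(2)$, whose two contributions cancel as above. The cycle $P+Q$ bounds the solid tubes, and these miss the push-offs of curves in the interior of $Q^\circ$. So such push-offs link $P$ and $Q$ equally.

(iii) Choose a normal framing $\varphi$ of $f$ and carry it along the Whitney moves. The induced spin structure on $S$ is constant during a regular homotopy, so the summand $q_\varphi$ is the same for $\Sigma$ and $\Sigma'$. For curves $c$ in the complement of the marked points, we claim that
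\begin{equation}\label{link}
\lk(c_\varphi,\Sigma)=\lk(c_\varphi,F)+c\cdot\sum_i(\alpha_i+\beta_i),
\end{equation}
where each push-off is taken from the surface named. Both sides are homomorphisms on the first homology of this complement. A small circle about a marked point pushes off $F$ to a meridian of the other sheet, and crosses the arcs once. So the right side vanishes on it, and both sides descend to $H_1(S)$. They agree on curves disjoint from the arcs, since the Whitney moves take place away from the push-offs of such curves. These curves generate $H_1(S)$, which proves \eqref{link}. Adding \eqref{link} to the corresponding formula for $\Sigma'$ gives (iii).
\end{proof}

\section{The Marking Lemma}\label{sec:marking}
To compare the quadratic forms of two surfaces we must identify their homology groups. From now on coefficients are integral unless specified.

\begin{definition}
A \emph{$\chi$-marking} of a closed embedded surface $P\subset X$ of genus $g$ consists of
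\begin{enumerate}[(i)]
\item a lift $\widetilde P\subset X_\chi$ with $[\widetilde P]=[\widetilde S]$, and
\item an isomorphism $\iota\colon H\to H_1(P)$ preserving intersection forms, such that for each $z\in H$ the classes $z\in H_1(\widetilde S)$ and $\iota(z)\in H_1(\widetilde P)$ agree in $H_1(X_\chi)$.
\end{enumerate}
The \emph{marked form} of $P$ is the function $q_P\circ\iota$ on $H$.
\end{definition}

Since $\Sigma$ and $\Sigma'$ are homotopic to $f$, their parametrisations give them $\chi$-markings for every $\chi$. An ambient isotopy carries a marking to a marking, and preserves the marked form by Lemma~\ref{form}(i).

\begin{lemma}[Marking Lemma]\label{marking}
Let $n=1$ and $\chi=1$. Every closed surface $P\subset X$ homologous to $\Sigma$ has genus at least $g$. If its genus is $g$, then it has a unique $\chi$-marking.
\end{lemma}
\begin{proof}
Write $a=a_1$, $b=b_1$ and $\widetilde X=X_\chi$, and let $h$ be the genus of $P$. Choose a unit complex number $\omega$ of infinite order, and let $\CC_\omega$ be the local system on which $t$ acts by $\omega$. Consider the skew-hermitian form
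$$(\theta,\theta')\longmapsto\langle\theta\cup\overline{\theta'},[\Sigma]\rangle$$
on $H^1(X;\CC_\omega)$. The image of this group in $H^1(S;\CC)$ is the hyperplane annihilating $a-\omega b$. That vector has self-intersection $2(\omega-\bar\omega)\neq0$, so the hyperplane is nondegenerate and the form has rank $2g-1$. The class $\theta\cup\overline{\theta'}$ has untwisted coefficients, so we may evaluate it on $P$ instead of $\Sigma$. Thus $\dim H^1(P;\CC_\omega)\geq2g-1$. This dimension is $2h$ if $\chi$ vanishes on $\pi_1(P)$, and $2h-2$ otherwise. Hence $h\geq g$, and if $h=g$ then $P$ lifts to $\widetilde X$.

Suppose that $h=g$ and choose a lift. By Lemma~\ref{homology}(i),
$$[\widetilde P]=\sum_{j\in J}\lambda_jt^j[\widetilde S]$$
for a finite set $J$ and non-zero integers $\lambda_j$ with sum $1$. Evaluating cup products on $[\widetilde P]$ gives an alternating form on $H^1(\widetilde X;\Q)$ of rank at most $2g$. By the displayed formula it is also pulled back from a nondegenerate form on $\bigoplus_{j\in J}H^1(t^j\widetilde S;\Q)$. A tuple $(\theta_j)$ in this sum extends over $\widetilde X$ exactly when $\theta_j(a)=\theta_{j+1}(b)$ whenever $j,j+1\in J$. These are at most $|J|-1$ linear conditions, and each lowers the rank by at most two. Therefore
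$$2g\geq2g|J|-2(|J|-1).$$
As $g\geq2$, this forces $|J|=1$. So exactly one lift satisfies $[\widetilde P]=[\widetilde S]$.

For this lift, the restrictions $r_S$ and $r_P$ from $H^1(\widetilde X)$ to $H^1(\widetilde S)$ and $H^1(\widetilde P)$ induce the same cup product form. By Lemma~\ref{homology}(iii), $r_S$ is onto. The form therefore has rank $2g$, so $r_P$ is rationally onto, and both kernels equal the radical of the form. Thus $r_P=\rho\circ r_S$ for a map $\rho\colon H^1(S)\to H^1(P)$ which preserves the forms. These are unimodular of the same rank, so $\rho$ is an isomorphism. Let $\iota$ be the inverse of its dual. Then every class in $H^1(\widetilde X)$ takes the same value on $z$ and $\iota(z)$. Since $H_1(\widetilde X)=(H\otimes\Lambda)/\Lambda(a-tb)$ is free abelian, $\iota$ is a marking. It is unique because $H$ injects into this quotient.
\end{proof}

\section{The Rigidity Lemmas}\label{sec:rigidity}
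In this section $P_-$ and $P_+$ are surfaces with $\chi$-markings $(\widetilde P_\pm,\iota_\pm)$ and marked forms $q_\pm$, and $P$ is an $n$-fold stabilisation of both. We write $P_\pm^\circ\subset P$ as in Lemma~\ref{form}(ii). That lemma gives the following criterion.
\begin{itemize}
\item[$(*)$] Let $z\in H$. If there are classes $w_\pm\in H_1(P_\pm^\circ)$ which map to $\iota_\pm(z)\in H_1(P_\pm)$ and have the same image in $H_1(P)$, then $q_-(z)=q_+(z)$.
\end{itemize}

\begin{lemma}[First Rigidity Lemma]\label{first}
If $\chi$ vanishes on $\pi_1(P)$, then $q_-=q_+$ on $H_0$, and on every $H_i$ with $\chi_i\neq0$.
\end{lemma}
\begin{proof}
The surface $P$ lifts to $X_\chi$, and each of $\widetilde P_\pm$ stabilises to a lift of $P$ homologous to $\widetilde S$. By Lemma~\ref{homology}(i) these are the same lift $\widetilde P$.

Given $z$ in one of the stated summands, take $\theta$ from Lemma~\ref{homology}(iii). By the definition of a marking, $\theta$ restricts on $\widetilde P_\pm$ to intersection with $\iota_\pm(z)$. On $\widetilde P$ it restricts to intersection with some $w\in H_1(P)$. The belt circles of the tubes bound discs in $X_\chi$, so $w$ has intersection number zero with them. Hence $w$ is the image of a class $w_\pm\in H_1(P_\pm^\circ)$. We have $w_\pm\cdot c=\theta(c)$ for all $c\in H_1(P_\pm^\circ)$, and this group maps onto $H_1(P_\pm)$. So $w_\pm$ maps to $\iota_\pm(z)$, and $(*)$ applies.
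\end{proof}

For the rest of this section $\chi=(1,\ldots,1)$. Give $H\otimes\Lambda$ the unimodular skew-hermitian form $\langle\lambda z,\mu z'\rangle=\lambda\bar\mu\,(z\cdot z')$, where $\bar t=t^{-1}$. The vectors $v_i=a_i-tb_i$ are pairwise orthogonal, and
$$\langle v_i,v_i\rangle=\delta:=2(t-t^{-1}).$$
The next lemma is the reason for choosing $a_i\cdot b_i=2$.

\begin{lemma}\label{algebra}
If $U$ is an isometry of $H\otimes\Lambda$ with $Uz-z\in L$ for all $z$, then $U$ is the identity.
\end{lemma}
\begin{proof}
Write $Uv_j=\sum_iu_{ij}v_i$. Then $\sum_iu_{ij}\bar u_{ij}=1$. The constant term of $u\bar u$ is the sum of the squares of the coefficients of $u$, so $Uv_j=\pm t^kv_i$ for some $i$ and $k$. For every $z$ we have
\begin{equation}\label{isom}
\langle z,v_j-Uv_j\rangle=\langle Uz-z,Uv_j\rangle.
\end{equation}
The right side pairs two elements of $L$, so it is divisible by $\delta$. By unimodularity $v_j-Uv_j$ is divisible by $\delta$. Reducing modulo $2$ gives $i=j$ and $k=0$, and setting $t=1$ shows that the sign is positive. Thus $Uv_j=v_j$. Now \eqref{isom} shows that $Uz-z\in L$ is orthogonal to every $v_j$, and so it is zero.
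\end{proof}

\begin{lemma}[Second Rigidity Lemma]\label{second}
Let $\chi=(1,\ldots,1)$. If the image of $H_1(P)$ in $H_1(X)/f_*H\cong\Z^n$ has rank $n$, then $q_-=q_+$.
\end{lemma}
\begin{proof}
Let $\widehat P$ be the whole preimage of $P$ in $X_\chi$, and give $H_1(\widehat P)$ its $\Lambda$-valued intersection form. The translates of the marked lifts give homomorphisms $H_1(P_\pm^\circ)\otimes\Lambda\to H_1(\widehat P)$ which preserve the forms. Call their images $Z_\pm$. Let
$$\kappa\colon H_1(\widehat P)\to H_1(X_\chi)\to\Lambda^n$$
record the coefficients of the cells $s_1,\ldots,s_n$. This is well defined, since these cells do not occur in the boundary of any $2$-chain. We claim that $Z_-=\ker\kappa=Z_+$.

Every cycle in $\widetilde P_\pm$ is homologous in $X_\chi$ to a cycle in $\widetilde S$, so $Z_\pm\subset\ker\kappa$. For the converse, fix one of the two signs. Choose a base point in $P_\pm^\circ$, which we may assume maps to the vertex of $Y$. Let $h_j$ be a based loop in $P$ which runs once over the $j$th tube and misses the others. Its lift $\tilde h_j$ maps to a path between vertices, so it has a vector $J_j\in\Lambda^n$ of coefficients of the $s_i$. The value of $J_j$ at $t=1$ is the class of $h_j$ in $\Z^n$. Now $H_1(P)$ is generated by the $h_j$ and by $H_1(P_\pm^\circ)$, and the latter maps to zero in $\Z^n$. By hypothesis the $J_j$ are therefore linearly independent at $t=1$, and hence over $\Lambda$.

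Any class in $H_1(\widehat P)$ is represented by $\sum_j\lambda_j\tilde h_j+c$, where $\lambda_j\in\Lambda$ and $c$ is a chain in the preimage of $P_\pm^\circ$. The boundary of $c$ is supported on lifts of the base point. Each component of that preimage contains just one of these, so $c$ is a cycle. The value of $\kappa$ on our class is then $\sum_j\lambda_jJ_j$. If this vanishes then every $\lambda_j=0$, and the class lies in $Z_\pm$. This proves the claim.

Write $Z=\ker\kappa$. The module $H_1(P_\pm^\circ)\otimes\Lambda$ maps onto both $Z$ and $H_1(P_\pm)\otimes\Lambda$, preserving the forms, and the form on the last module is nondegenerate. So the quotient of $Z$ by its radical is identified with $H_1(P_\pm)\otimes\Lambda$ for either sign. Using the markings we obtain an isometry $U$ of $H\otimes\Lambda$, with the following property. For each $z$ there are classes $w_\pm\in H_1(P_\pm^\circ)\otimes\Lambda$ which have the same image in $Z$, such that $w_-$ maps to $\iota_-(z)$ and $w_+$ maps to $\iota_+(Uz)$.

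In particular $z$ and $Uz$ have the same image in $H_1(X_\chi)$. Thus $Uz-z\in L$ by Lemma~\ref{homology}(ii), and $U$ is the identity by Lemma~\ref{algebra}. For $z\in H$, setting $t=1$ in $w_\pm$ gives the classes required by $(*)$.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{length}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $X,\Sigma,\Sigma'$ from Section~\ref{sec:examples} with $n=1$, so that $d_{\sing}(\Sigma,\Sigma')\leq1$. Suppose that a sequence of stabilisations, destabilisations and isotopies joins $\Sigma$ to $\Sigma'$ through surfaces of genus at most $g+1$. All these surfaces are homologous to $\Sigma$. By the marking lemma each has genus $g$ or $g+1$, and each one of genus $g$ has a well-defined marked form, for $\chi=1$.

Let $P_-$ and $P_+$ be successive surfaces of genus $g$ in the sequence. If they are isotopic, their marked forms agree. Otherwise, after an isotopy, they have a common stabilisation $P$. If $\chi$ vanishes on $\pi_1(P)$, their marked forms agree on $H=H_0\oplus H_1$ by Lemma~\ref{first}. If not, they agree by Lemma~\ref{second}. Hence $\Sigma$ and $\Sigma'$ have the same marked form, contradicting Lemma~\ref{form}(iii).

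Therefore $d_{\st}(\Sigma,\Sigma')\geq2$. Now \eqref{singh} forces $d_{\sing}(\Sigma,\Sigma')=1$ and $d_{\st}(\Sigma,\Sigma')=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{length}]
Take $X,\Sigma,\Sigma'$ from Section~\ref{sec:examples}. Suppose that after an isotopy they have a common $n$-fold stabilisation $P$, and let $A$ be the image of $H_1(P)$ in $\Z^n$. If $A$ has rank $n$, then $q_\Sigma=q_{\Sigma'}$ by Lemma~\ref{second}. Otherwise some $\chi\neq0$ vanishes on $A$, and Lemma~\ref{first} shows that $q_\Sigma=q_{\Sigma'}$ on $H_i$ for some $i\geq1$. Both conclusions contradict Lemma~\ref{form}(iii).
\end{proof}

\begin{remark}\label{top}
The lower bounds use smoothness only to define $q_P$. A locally flat surface has a normal vector bundle, unique up to ambient isotopy, and this also holds in relative form \cite[Section 9.3]{FQ}. The tangent microbundle of $X$ along $P$ is then that of $TP\oplus\nu(P)$. Spin structures on an oriented vector bundle depend only on its stable microbundle. So $q_P$ is defined for locally flat $P$, and Lemma~\ref{form}(i) and (ii) hold with the same proofs. The remaining arguments are homological. The smooth upper bounds are also topological upper bounds, so both theorems hold in the locally flat category.
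\end{remark}

\section{Proof of Theorem~\ref{cyclic}}\label{sec:cyclic}
We return to an arbitrary $X$. Given a pairing arc $\gamma$ for an immersed surface $F$, the \emph{tubed surface} $F_\gamma$ is obtained by deleting a small disc from the other sheet at each end of $\gamma$, and adding the normal circle bundle of $F$ over $\gamma$. We say that $F$ has \emph{cyclic group} if $\pi_1(X\setminus F)$ is generated by a meridian. We use two standard facts.
\begin{enumerate}[(A)]
\item If $\gamma$ is one of the arcs of a Whitney disc $W$, then $F_\gamma$ is a stabilisation of $F_W$, up to an isotopy supported near $W$. See \cite[Section 5]{Singh} or the proof of \cite[Proposition 3.4]{JKRS}.
\item Finger moves and stabilisations are determined by their guiding arcs, and replace the group of the complement by a quotient. If $F$ has cyclic group, any two guiding arcs with the same ends are related by an ambient isotopy fixing $F$. Indeed, rotating an end about $F$ changes an arc by a meridian, and homotopic arcs in a $4$-manifold are isotopic. See \cite[Section 2]{JKRS}.
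\end{enumerate}
Let $E\subset S^4$ be the sphere obtained from the unknot by one finger move. By (B), if $F$ has cyclic group then every stabilisation of $F$ is isotopic to $F\#T$, every finger move gives $F\#E$, and both of these have cyclic group.

The next lemma is due to Dukes \cite[Sections 5--7]{Dukes}. The first symmetry in its proof was used in \cite{JKRS}, following Schneiderman and Teichner \cite{ST}. We include the argument for completeness.

\begin{lemma}\label{dukes}
Every Whitney pair for $E$ bounds a Whitney disc $V$ such that $E_V$ is unknotted.
\end{lemma}
\begin{proof}
For $-1\leq\tau\leq1$ consider the curve
$$\vartheta\longmapsto\bigl(\cos\vartheta,\ (1-\tau^2)\sin2\vartheta,\ \tau\sin\vartheta\bigr)\in\R^3.$$
It is a round circle for $\tau=\pm1$. It is embedded except at $\tau=0$, where the points $\vartheta=\pm\pi/2$ meet. Form a movie in which the round circle is born, $\tau$ rises from $-1$ to $1$, pauses, and returns to $-1$, and the circle dies. Lowering the maximum of $\tau$ below zero is a Whitney move to the unknot, so this movie describes $E$. Call the Whitney disc $V_0$; its arcs lie on the lines $\vartheta=\pm\pi/2$. The circle $c_0$ at the pause exhibits
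\begin{equation}\label{sum}
E=E_+\#E_-,
\end{equation}
where $E_\pm$ is a sphere with one double point, of sign $\pm$.

Let $c_\infty$ be the curve which separates the two arcs of $V_0$. It meets $c_0$ twice. Essential curves on the sphere with four marked points are indexed by slopes $p/q$ \cite[Section 2.2]{FM}, and we give $c_0$ and $c_\infty$ the slopes $0/1$ and $1/0$. A Whitney pair is determined by the curve separating its arcs, and the slopes which occur are those with $p$ odd.

We use two symmetries of $E$. Rotation by $\pi$ about the second axis preserves every frame of the movie, and every rotation about this axis preserves the round circle. Rotate by $\pi$ before the pause, and let the angle fall to zero during the pause. This induces a half twist about $c_0$, which together with its inverse acts by $(p,q)\mapsto(p,q\pm p)$.

Next, $c_\infty$ is the waist of the finger, so it lies in a region $I\times D^3$ which meets $E$ in the product of $I$ with a round circle. Rotate about the axis of this circle by an angle which increases from $0$ to $4\pi$ along $I$. This loop is null-homotopic in $SO(3)$, so the rotation can be tapered to the identity near $I\times\partial D^3$. It induces the square of the Dehn twist about $c_\infty$, which together with its inverse acts by $(p,q)\mapsto(p\pm4q,q)$.

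If $p$ is odd, powers of the first symmetry arrange that $|q|<|p|/2$. If then $q\neq0$, the second reduces $|p|$. By induction every Whitney pair bounds an image of $V_0$ under a composite of these symmetries and their inverses. The Whitney move along this image gives an unknot.
\end{proof}

\begin{lemma}\label{local}
Let $W$ be a Whitney disc for $F=f(S)$, and suppose that $F_W$ has cyclic group. Let $\Delta\subset S$ be a disc which contains the arcs of $W$ in its interior, and contains no marked points other than their ends. Then every Whitney pair in $\Delta$ bounds a Whitney disc $V$ with $F_V$ isotopic to $F_W$.
\end{lemma}
\begin{proof}
The disc $\Delta$ is embedded in $F_W$, and its normal disc bundle is a $4$-ball $N$ which meets $F_W$ in the unknotted disc $\Delta$. We recover $F$ by a finger move along an arc with both ends in $\Delta$. By (B) we may move this arc, and the finger with it, into $N$. Capping off $(N,N\cap F)$ with an unknotted ball pair then gives $(S^4,E)$.

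Lemma~\ref{dukes} gives a Whitney disc $V\subset S^4$ with the required boundary. There is an isotopy, preserving $E$ and fixing $\partial V$, which shrinks the capping ball until it misses $V$. Applying its inverse to $V$, we may assume that $V\subset N$. Then $F_V$ is the connected sum of $F_W$ with the unknot $E_V$.
\end{proof}

Fix one positive and one negative double point of $F$, and let $R$ be the interior of $S$ with all other marked points removed. Call two Whitney pairs in $R$ \emph{adjacent} if, up to isotopy, they lie in a common disc in $R$. Call them \emph{equivalent} if they are joined by a chain of adjacent pairs. We prove the following in Section~\ref{sec:arcs}.

\begin{lemma}[Arc Lemma]\label{arc}
Given a Whitney pair and a pairing arc $\gamma$ in $R$, there is an equivalent Whitney pair which has $\gamma$ as one of its arcs.
\end{lemma}

Note that we prescribe only one of the two arcs. This suffices, since only one is needed to form a tubed surface.

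\begin{proposition}\label{tubes}
Let $\Sigma$ be an embedded surface with cyclic group, and let $F$ be obtained from it by $n$ finger moves. Let $\gamma_1,\ldots,\gamma_n$ be disjoint pairing arcs whose ends map to the $2n$ distinct double points. Then tubing $F$ along all these arcs gives a surface isotopic to $\Sigma\#nT$.
\end{proposition}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. By (B) and \eqref{sum}, $F$ is the connected sum of $\Sigma$ with $n$ copies each of $E_+$ and $E_-$. These summands lie in small balls which can be slid along the surface, so they may be paired off in any way. In particular the two double points at the ends of $\gamma_1$ have a Whitney disc $W$ with $F_W$ isotopic to $G=\Sigma\#(n-1)E$.

The surface $G$ has cyclic group. By repeated use of Lemma~\ref{local}, every Whitney pair equivalent to that of $W$ bounds a Whitney disc whose Whitney move gives $G$, up to isotopy. By the arc lemma one of these pairs contains $\gamma_1$. So (A) and (B) show that $F_{\gamma_1}$ is isotopic to
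$$G\#T=(\Sigma\#T)\#(n-1)E.$$
The arcs $\gamma_2,\ldots,\gamma_n$ survive as disjoint pairing arcs for $F_{\gamma_1}$. Since $\Sigma\#T$ has cyclic group, the inductive hypothesis applies to them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cyclic}]
By general position we may perform all the finger moves before the Whitney moves, without changing the length \cite[Section 2.2]{JKRS}. So there is a surface $F$, obtained from $\Sigma$ by $n$ finger moves, with $n$ disjoint Whitney discs leading to $\Sigma'$. Tube $F$ along one arc of each disc. The result is an $n$-fold stabilisation of $\Sigma'$ by (A), and is isotopic to $\Sigma\#nT$ by Proposition~\ref{tubes}.
\end{proof}

\section{The Arc Lemma}\label{sec:arcs}

\begin{proof}[Proof of Lemma~\ref{arc}]
Choose a disc $D\subset R$ containing the given Whitney pair. All Whitney pairs in $D$ lie in one equivalence class $\mathcal C$. Number the marked points $1,2,3,4$, with signs $+,+,-,-$, and choose a segment in $D$ passing through them in this order. Attach disjoint bands to $D$ in $R$ so that the union carries $\pi_1(R)$, and let $A_j$ be the annulus formed by $D$ and the $j$th band.

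Let $\mathcal B$ be the group of braids in $R$ on these four points which preserve the signs. It acts on isotopy classes of pairing arcs and of Whitney pairs, and respects equivalence. The action on pairing arcs is transitive: isotope one arc to the other, and then move the two remaining points into place in its complement. Let $\mathcal B_0$ and $\mathcal B_j$ be the subgroups of braids in $D$ and in $A_j$. By the Fadell--Neuwirth fibrations, $\mathcal B$ is generated by $\mathcal B_0$ and by braids which push a single point through a single band. If $\sigma_i$ is the half twist on the segment $[i,i+1]$, then $\mathcal B_0=\langle\sigma_1,\sigma_2^2,\sigma_3\rangle$.

We construct a normal subgroup $\mathcal K\subset\mathcal B$ which preserves $\mathcal C$.

\textbf{Step 1:} \textit{One band.} Choose polar coordinates on $A_j$ in which the segment is radial, and let $\xi_i$ push the point $i$ once around its concentric circle. The $\xi_i$ commute with each other, and $\xi_i$ commutes with $\sigma_l$ for $l\neq i-1,i$. With suitable orientations, $\xi_{i+1}=\sigma_i\xi_i\sigma_i$. Put
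$$\mathcal K_j=\langle\mathcal B_0,\ \xi_2\xi_3\rangle.$$
This group contains
$$\xi_1\xi_3=\sigma_1^{-1}(\xi_2\xi_3)\sigma_1^{-1}\qquad\text{and}\qquad\xi_1\xi_4=\sigma_3(\xi_1\xi_3)\sigma_3,$$
so $\mathcal B_j$ is generated by $\mathcal K_j$ and $\xi_1$. The braid $\xi_1$ commutes with $\sigma_2^2$, $\sigma_3$ and $\xi_2\xi_3$, and
$$\xi_1^{\pm1}\sigma_1\xi_1^{\mp1}=(\xi_1\xi_4)^{\pm1}\sigma_1(\xi_1\xi_4)^{\mp1}\in\mathcal K_j.$$
Hence $\mathcal K_j$ is normal in $\mathcal B_j$. From now on write $p_j$ for this braid $\xi_1$. It fixes the arc $[2,3]$.

Call a simple loop in $A_j$ which runs once through the band a \emph{$j$-loop}. Regard $[2,3]$ as a very short arc, so that $\xi_2\xi_3$ pushes it around a $j$-loop. A braid $\eta_\lambda$ which pushes $[2,3]$ around any other $j$-loop $\lambda$, fixing the points $1$ and $4$, differs from $(\xi_2\xi_3)^{\pm1}$ only by motions in $D$ before and after the passage through the band. Thus
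\begin{equation}\label{gen}
\mathcal K_j=\langle\mathcal B_0,\eta_\lambda\rangle.
\end{equation}
Similarly, a push of the point $1$ around any $j$-loop lies in $\mathcal B_0p_j^{\pm1}\mathcal B_0\subset\mathcal K_jp_j^{\pm1}$.

We can choose $\lambda$ to miss an arc from $1$ to $4$ in $D$, and then $\eta_\lambda$ fixes a Whitney pair in $D$. Also $\mathcal B_0$ permutes the Whitney pairs in $D$. So $\mathcal K_j$ preserves $\mathcal C$. Let $\mathcal K$ be the group generated by $\mathcal B_0$ and all the $\mathcal K_j$; it too preserves $\mathcal C$.

\textbf{Step 2:} \textit{Two bands.} We show that $p_j^{\pm1}\mathcal K_lp_j^{\mp1}\subset\mathcal K$ for $l\neq j$. Choose a $j$-loop $\mu$ through the point $1$, and an $l$-loop $\lambda$ through $[2,3]$, which miss the other marked points and cross at most once. This is possible since each meets $D$ in a single chord. Let $p$ push the point $1$ around $\mu$. By Step 1 it suffices to prove the inclusions with $p$ in place of $p_j$, and we know that
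$$p^{\pm1}\mathcal B_0p^{\mp1}\subset\mathcal K_j.$$

If the loops are disjoint then $p$ commutes with $\eta_\lambda$, and we are done by \eqref{gen}. If they cross, orient $\mu$ so that the point passes through the band before it reaches the crossing. Then $p$ changes $\lambda$ only by a finger in $D$, running from the crossing to the point $1$. So $\lambda'=p(\lambda)$ is again an $l$-loop, and $p\eta_\lambda p^{-1}=\eta_{\lambda'}$. Applying \eqref{gen} to $\lambda$ gives $p\mathcal K_lp^{-1}\subset\mathcal K$, and applying it to $\lambda'$ gives $p^{-1}\mathcal K_lp\subset\mathcal K$.

\textbf{Step 3:} \textit{Conclusion.} The group $\mathcal B$ is generated by $\mathcal K$ and the $p_j$, and each $p_j$ normalises $\mathcal K$. So every braid has the form $kh$, where $k\in\mathcal K$ and $h$ is a word in the $p_j$. Choose such a braid taking $[2,3]$ to $\gamma$. Since $h$ fixes $[2,3]$, we have $\gamma=k([2,3])$. The arc $[2,3]$ belongs to a Whitney pair in $D$. The image of this pair under $k$ lies in $\mathcal C$ and contains $\gamma$.
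\end{proof}

\end{document}
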